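\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fj{\mathfrak{j}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\Ine{\mathcal{I}_{\mathrm{ne}}}
\def\Ibar{\overline{\mathcal{I}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Harish-Chandra's Character Formula on the Whole of an Unramified Elliptic Torus}
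\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-adic analogue of Harish-Chandra's discrete series character formula holds only at very regular elements of the elliptic torus. For unramified tori and large $p$, we extend it to an elementary formula that holds at all regular elements, in arbitrary depth and for groups of every type. The new ingredient is a rational matrix computed from Green functions. Every irreducible character is, on unramified elliptic tori, a finite linear combination of the resulting functions.
\end{abstract}

\section{Introduction}

Let $F$ be a $p$-adic field, and let $G$ be a connected reductive $F$-group that has anisotropic center and splits over an unramified extension. We compute characters of $G(F)$ at all regular elements of all unramified elliptic maximal tori. The residual characteristic $p$ is assumed to be large (see \S\ref{notation}).

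A discrete series character of a real group is given on the compact Cartan subgroup by a sum over the Weyl group divided by a Weyl denominator. This formula of Harish-Chandra holds at \emph{every} regular element of the torus. Adrian and Lansky \cite{AL} proposed to build the local Langlands correspondence on a $p$-adic counterpart of it, and did so for the $L$-packets of $PGSp(4,F)$ constructed in \cite{DR}. Their formula concerns the finite set of strongly regular topologically semisimple elements. It has since been established for general groups \cite{Kal1,Kal2,FKS,FK} and extended to the open set of very regular elements \cite{CO}.

On the rest of the torus this formula fails, already for $SL(2)$ \cite{SS}. Kaletha points to its limited range as a key difference from the real case \cite[\S1.2]{Kal3}. At a general element, the best available result is that of Fintzen, Kaletha and Spice \cite{FKS}. It expresses the character through Fourier transforms of semisimple orbital integrals. Spice \cite{Spi} reduces these to nilpotent ones, which are left unevaluated. The closely related Shalika germs have been computed for $GL(n)$ by Kivinen and Tsai \cite{KT}, following Waldspurger, and reduced in general to point counts on Hessenberg varieties by Tsai \cite{Tsai}.

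We now describe our formula. For a reductive group $M$, let $\cT(M)$ be the finite set of conjugacy classes of unramified elliptic maximal tori of $M$. In \S\ref{nabla} we attach to $M$ an invertible rational matrix
$$\nabla_M=(\nabla_M(T,T'))_{T,T'\in\cT(M)}.$$
It is obtained from the Green functions of the reductive quotients of $M$ by one orthogonalization, and its eigenvalues are $\pm q^{-j}$. For a torus it is $1$.

Let $\gamma$ be a regular element of an unramified elliptic torus $T'$. For $k\ge0$, let $H^k\supset T'$ be the connected subgroup of $G$ whose roots are those with $\val(\alpha(\gamma)-1)\ge k$. Choose $b\ge1$ with $H^{b+1}=T'$, and write
$$\gamma=\gamma_0\exp(Y_1+\dots+Y_b),$$
where $\gamma_0$ has order prime to $p$ and $Y_k\in\ft'_k$ is central in $\fh^{k+1}$. Let $\theta$ be a character of an unramified elliptic torus $T$. Choose $X\in\ft$ with $\theta(\exp V)=\psi(\pair XV)$ for $V\in\ft_1$.

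\begin{definition}\label{chain}
A \emph{chain} starts from $(T^0,X^0)=(T,X)$ and consists of the following successive choices, for $k=0,\dots,b$.
\begin{enumerate}
\item A coset $g_k\in H^{k+1}\backslash H^k$ such that $g_kT^k\subset H^{k+1}$. Let $M^k\supset g_kT^k$ be the subgroup of $H^{k+1}$ whose roots are those with $\val\alpha(g_kX^k)\ge-k$.
\item A class $T^{k+1}\in\cT(M^k)$. Let $X^{k+1}$ be a central element of $\fm^k$ that is congruent to $g_kX^k$ modulo $(g_k\ft^k)_{-k}$.
\end{enumerate}
Representatives are fixed at each step. Put $\theta_0=\theta(g_0^{-1}\gamma_0)$ and $\theta_k=\psi(\pair{g_kX^k}{Y_k})$ for $k\ge1$. Let $n_k$ be the sum of $\max(0,-k-\val\alpha(g_kX^k))$ over the Galois orbits of roots $\alpha$ of $g_kT^k$ in $\fh^k/\fh^{k+1}$. Define
\begin{equation}\label{Xi}
\Xi_{T,\theta}(\gamma)=\sum_{\text{chains}}\ \prod_{k=0}^b(-1)^{n_k}\,\theta_k\,\nabla_{M^k}(g_kT^k,T^{k+1}).
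\end{equation}
\end{definition}

If $\gamma\in T$ is very regular, then $H^1=T$ and \eqref{Xi} is the familiar signed sum of the $\theta(w\gamma)$ over the Weyl group. Let $\epsilon_G$ be $(-1)$ to the power of the $F$-rank of $G$. The main result of this paper is as follows.

\begin{theorem}\label{main}
Let $\theta$ be a regular, or more generally a non-singular, character of an unramified elliptic maximal torus $T$. Let $\pi(T,\theta)$ be the associated supercuspidal representation of \cite{FKS}. Then
$$|D_G(\gamma)|^{1/2}\,\Theta_{\pi(T,\theta)}(\gamma)=\epsilon_G\,\Xi_{T,\theta}(\gamma)$$
for every regular element $\gamma$ of every unramified elliptic maximal torus of $G$.
\end{theorem}

For a real group, every irreducible character is a finite combination of Harish-Chandra's expressions on the compact Cartan subgroup. This also has an analogue.

\begin{theorem}\label{all}
Let $\pi$ be any irreducible admissible representation of $G(F)$. On the regular elements of unramified elliptic maximal tori, $|D_G|^{1/2}\Theta_\pi$ is a finite linear combination of functions $\Xi_{T,\theta}$. If $\pi$ has depth zero, this combination is
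$$\sum_{T\in\cT(G)}\frac1{|W(G,T)|}\sum_{\theta\text{ of depth }0}\big\langle\pi^{G_{x_T,0+}},R_{\mathsf T}(\theta)\big\rangle\ \Xi_{T,\theta},$$
where $R_{\mathsf T}(\theta)$ is the Deligne--Lusztig character of the reductive quotient at the vertex $x_T$ of $T$.
\end{theorem}

We do not treat small $p$, non-elliptic tori or ramified tori. On ramified tori no formula of this shape is to be expected, since orbital integrals there count points on hyperelliptic curves \cite{Hal}.

The paper is arranged as follows. In \S\ref{review} we recall the formula of \cite{FKS}, and in \S\ref{generalities} the other known results that we use. In \S\ref{nabla} we construct $\nabla_M$. The main point there is that dilation by a uniformizer preserves the span of the Green functions. In \S\ref{descent} we prove two recursions, one for each choice in a chain. In \S\ref{formulas} we prove the theorems and work out the case of $PGSp(4,F)$.

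\section{Notation}\label{notation}

The field $F$ is a finite extension of $\mathbb Q_p$, with residue field $\mathfrak f$ of order $q$, uniformizer $\varpi$ and maximal unramified extension $F^u$. Set $\Gamma=\mathrm{Gal}(F^u/F)$. The additive character $\psi$ is trivial on the maximal ideal but not on the ring of integers. We use the same letter for a group and its rational points, and write $gX$, $gT$, $g\gamma$ for conjugates.

Let $M$ be $G$ or a connected reductive subgroup of maximal rank that splits over $F^u$. We write $R_M$ for its roots, $D_M$ for its Weyl discriminant, $\fz(\fm)$ for the center of $\fm$, and $\cB(M)\subset\cB(G)$ for its extended building. The Moy--Prasad filtrations are $M_{x,r}$ and $\fm_{x,r}$, and $\fm_r=\bigcup_x\fm_{x,r}$. The connected reductive quotient at $x$ is $\mathsf M_x$, with Lie algebra $\mathsf m_x$. An unramified elliptic maximal torus $T\subset M$ is compact and determines a vertex $x_T$. We put $W(M,T)=N_M(T)/T$.

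We assume that $p$ exceeds a constant depending only on the absolute root datum of $G$ and the ramification index of $F/\mathbb Q_p$. The constant is chosen so that the following hold for all such $M$.
\begin{itemize}
\item There is an invariant form $\pair{\,}{\,}$ for which $\fm_{x,r}$ is $\psi$-dual to $\fm_{x,(-r)+}$.
\item The exponential series maps $\fm_{x,r}$ bijectively onto $M_{x,r}$ for $r>0$.
\item For every unramified maximal torus $T$, some element of $\ft_0$ has all its root values units.
\item The results quoted below are valid.
\end{itemize}
We write $Y=Y_\fm+Y^\perp$ according to $\fg=\fm\oplus\fm^\perp$.

Haar measures are normalized by $\vol(M_{x,0+})=\vol(\fm_{x,0+})=|\mathsf m_x|^{-1/2}$. Fourier transforms are taken with respect to $\psi(\pair{\,}{\,})$. A function on $\mathsf m_x$ is viewed as a function on $\fm$ supported in $\fm_{x,0}$; this is compatible with the unitary Fourier transform on $\mathsf m_x$. Each adjoint orbit $\cO$ carries its Liouville measure $\mu_\cO$. For regular semisimple $X$ with centralizer $T$ this is
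$$\mu_X(f)=|D_M(X)|^{1/2}\int_{M/T}f(mX)\,dm.$$
We put $\widehat O^M_X(Y)=|D_M(Y)|^{1/2}\widehat\mu_X(Y)$.

\section{Review of the formula of Fintzen, Kaletha and Spice}\label{review}

Let $(T,\theta)$ be as in Theorem \ref{main}. The element $X$ is determined modulo $\ft_0$. We choose it so that $\val\alpha(X)\le0$ for all roots $\alpha$.

\begin{theorem}[{\cite[Theorem 4.3.5]{FKS}}; see also {\cite[\S1.2]{Kal3}}]
Let $\gamma=\gamma_0\exp Y$ be the topological Jordan decomposition of a compact regular semisimple element, and let $J=Z_G(\gamma_0)^\circ$. Then $|D_G(\gamma)|^{1/2}\Theta_{\pi(T,\theta)}(\gamma)$ equals
$$e(G)e(J)\,\epsilon_L\big(X^*(T_G)_{\mathbb C}-X^*(T_J)_{\mathbb C},\psi\big)\sum_{\substack{g\in J\backslash G\\ gT\subset J}}(\Delta_{II}^{\mathrm{abs}}\,\theta)(g^{-1}\gamma_0)\ \widehat O^J_{gX}(Y).$$
\end{theorem}

Here $e$ is the Kottwitz sign, and $T_G$, $T_J$ are the minimal Levi subgroups of the quasi-split inner forms. The function $\Delta_{II}^{\mathrm{abs}}(t)$ is the product of $\chi_\alpha((\alpha(t)-1)/a_\alpha)$ over the symmetric $\Gamma$-orbits of roots with $\alpha(t)\ne1$.

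In our setting everything is unramified, so the constant in front is $\epsilon_G\epsilon_J$. Moreover $\chi_\alpha$ is the unramified quadratic character and $\val a_\alpha=\val\alpha(X)$. Asymmetric orbits come in pairs, so the formula reads
\begin{equation}\label{fks}
|D_G(\gamma)|^{1/2}\Theta_{\pi(T,\theta)}(\gamma)=\epsilon_G\epsilon_J\sum_{\substack{g\in J\backslash G\\ gT\subset J}}(-1)^{n_0}\,\theta(g^{-1}\gamma_0)\,\widehat O^J_{gX}(Y),
\end{equation}
with $n_0$ as in Definition \ref{chain}. Our task is to evaluate the last factor.

\section{Generalities on good elements, Green functions and nilpotent orbits}\label{generalities}

\subsection{Good elements}

Let $T$ be an unramified maximal torus. An element $y\in\ft_k$ is \emph{good of depth $k$} if each root satisfies $\alpha(y)=0$ or $\val\alpha(y)=k$. We allow $y$ to be central. Every coset in $\ft_k/\ft_{k+1}$ contains a good element. The centralizer $H=Z_G(y)$ is a Levi subgroup over $F^u$.

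\begin{lemma}[{\cite[\S2.3]{Adl}, \cite[\S2.3]{KM}}]\label{good}
Let $Z,Z'\in\fh_{k+}$.
\begin{enumerate}
\item If $y+Z\in\fg_{z,k}$, then $z\in\cB(H)$.
\item If $g(y+Z)=y+Z'$, then $g\in H$.
\item Let $z\in\cB(H)$ and $Z\in\fh_{z,k}$. Then $\ad(y+Z)$ maps $\fh^\perp_{z,s}$ bijectively onto $\fh^\perp_{z,s+k}$ for all $s$. For $s>0$ we have $G_{z,s}(y+Z+\fh_{z,s+k})=y+Z+\fg_{z,s+k}$.
\end{enumerate}
\end{lemma}

Every maximal torus of $\mathsf M_x$ lifts to an unramified maximal torus of $M$ with $x$ in its building, uniquely up to $M_{x,0+}$-conjugacy \cite{DeB3}.

\subsection{Green functions}\label{green}

Let $\mathsf T$ be a maximal torus of a connected reductive $\mathfrak f$-group $\mathsf M$. Let $Q_{\mathsf T}=Q^{\mathsf M}_{\mathsf T}$ be its Green function, supported on the nilpotent cone of $\mathsf m$. For a function $\eta$ on $\mathsf t$, and a Jordan decomposition $y+N$ with $\mathsf H=Z_{\mathsf M}(y)$, put
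\begin{equation}\label{DL}
R^{\mathsf M}_{\mathsf T}(\eta)(y+N)=\sum_{\substack{g\in\mathsf H\backslash\mathsf M\\ y\in g\mathsf t}}\eta(g^{-1}y)\,Q^{\mathsf H}_{g\mathsf T}(N).
\end{equation}
An invariant function on the nilpotent cone is \emph{uniform} if it is a combination of Green functions. Write $u$ for the orthogonal projection onto the uniform functions. We use the following facts \cite{Kaz}, \cite{Let}, \cite[\S24]{Lus}.
\begin{enumerate}
\item[(a)] The Fourier transform of $R_{\mathsf T}(\eta)$ is $\epsilon_{\mathsf M}\epsilon_{\mathsf T}R_{\mathsf T}(\hat\eta)$. These functions are cuspidal if $\mathsf T$ is elliptic.
\item[(b)] The Green functions of non-conjugate tori are orthogonal, and $\sum_NQ_{\mathsf T}(N)^2=|\mathsf M|\,|W(\mathsf M,\mathsf T)|/|\mathsf T|$.
\item[(c)] The projection $u$ acts separately on each geometric nilpotent orbit. On the orbit of $N$, its image is spanned by the functions attached to the Frobenius-stable irreducible representations of $A(N)=\pi_0Z_{\mathsf M}(N)$ that occur in the cohomology of the Springer fiber of $N$.
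\item[(d)] Harish-Chandra restriction commutes with $u$ and does not depend on the parabolic subgroup.
\end{enumerate}

\subsection{Nilpotent orbits}\label{nilpotent}

Let $\cD(M)=\sum_zC_c(\fm/\fm_{z,0+})$. The restriction of a distribution to $\cD(M)$ carries the same information as the restriction of its Fourier transform to $\fm_0$. Let $\cI=\cI(M)$ be the space of restrictions to $\cD(M)$ of invariant distributions supported in $\fm_{0+}$.

\begin{theorem}[DeBacker {\cite[Theorem 2.1.5]{DeB1}}]\label{homogeneity}
\leavevmode
\begin{enumerate}
\item Let $a\le0$. An invariant distribution that is supported in $\fm_a$ and kills $C(\fm_{z,a}/\fm_{z,0+})$ for all $z$ kills $\cD(M)$.
\item The nilpotent orbital integrals $\mu_\cO$ form a basis of $\cI$.
\end{enumerate}
\end{theorem}

For (1), note that such a distribution lies in DeBacker's space $\tilde J_{0+}$. Indeed, for $s<a$, every element of $\fm_a$ is nilpotent modulo $\fm_{z,s+}$.

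We also use the lifting of nilpotent orbits \cite{BM,DeB2}. A nilpotent $N\in\mathsf m_z$ lifts to an element $\tilde N$ of an $\mathfrak{sl}_2$-triple in $\fm_{z,0}$. The orbit $\cO(z,N)$ of $\tilde N$ is the unique nilpotent orbit of least dimension that meets $\tilde N+\fm_{z,0+}$. It meets this coset in $M_{z,0+}\tilde N$, and every nilpotent orbit arises in this way. The images of $\fm_{z,0+}$ and $\fm_{z,0}$ in the tangent space of the orbit are dual lattices. Hence
\begin{equation}\label{volume}
\mu_{\cO(z,N)}(\tilde N+\fm_{z,0+})=q^{-\dim(\mathsf M_zN)/2}.
\end{equation}

\section{The matrices $\nabla_M$}\label{nabla}

In this section $M$ contains an unramified elliptic maximal torus of $G$.

\subsection{The elliptic quotient}

For $d\in\cI$ and $z\in\cB(M)$, let $d_z(N)$ be the value of $d$ on the characteristic function of the coset $N\in\mathsf m_z$. The function $d_z$ is supported on the nilpotent cone and depends only on the facet of $z$. The collection $(d_z)$ is $M$-equivariant. If $z$ lies in the closure of the facet of $z'$, then $d_{z'}(N)=\sum_Ud_z(N+U)$, where $U$ runs over the corresponding nilradical. We call any collection with these properties a \emph{family}. By Theorem \ref{homogeneity}(1), $d$ is determined by its family.

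Let $x$ be a vertex and $\varphi$ a cuspidal invariant function on $\mathsf m_x$. Then $\varphi$ and $\hat\varphi$ are cusp forms on $\fm$, so their non-elliptic regular orbital integrals vanish \cite{HC}. The sum
$$d_\varphi=\sum_{m\in M/M_{x,0}}m\varphi$$
converges to an invariant distribution, and $\hat d_\varphi(Y)=\sum_m\hat\varphi(m^{-1}Y)$ for elliptic regular $Y$. By cuspidality, $\varphi$ is orthogonal to every function on $\mathsf m_z$ with $z\ne x$.

Let $\cI_{\mathrm{cusp}}\subset\cI$ be the span of the $d_\varphi$ with $\varphi$ nilpotently supported. Let $\Ine\subset\cI$ be the span of the $\mu_V$ with $V\in\fm_{0+}$ regular and not elliptic. The Fourier transform of an element of $\Ine$ vanishes at elliptic elements. Decompositions like the next one are due to Waldspurger (compare \cite{Wal}). We include the proof.

\begin{lemma}\label{structure}
Every family comes from an element of $\cI$, and $\cI=\cI_{\mathrm{cusp}}\oplus\Ine$. An element of $\cI$ lies in $\Ine$ if and only if it kills the cuspidal functions at all vertices. This holds whenever its Fourier transform vanishes at the elliptic regular elements of $\fm_0$.
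\end{lemma}

\proof
Let $(e_z)$ be a nonzero family. Call two facets associated if they span the same affine subspace of an apartment. They are then joined by a gallery in that subspace, so by (d) any family takes the same value on them.

Choose a facet $\sigma$ of maximal dimension with $e_\sigma\ne0$. Then $e_\sigma$ is cuspidal. Let $L$ be the Levi $F$-subgroup attached to the direction of $\sigma$. The affine span of $\sigma$ is the fiber of $\cB(L)$ over a vertex $v$ of the reduced building of $L$, and $\mathsf l_v=\mathsf m_\sigma$. Sum the conjugates of $e_\sigma$ under $L$ modulo its split center, and induce parabolically to $M$. This gives an element $d\in\cI$. It lies in $\cI_{\mathrm{cusp}}$ if $L=M$. Otherwise it is an integral of non-elliptic orbital integrals, and so lies in the finite-dimensional space $\Ine$.

The constant term along $L$ of an invariant function on $\mathsf m_z$ is, up to $L$-conjugation, a positive combination of its Harish-Chandra restrictions at the $M$-conjugates of $z$ in $\cB(L)$. By the orthogonality noted above, only conjugates lying over $Lv$ contribute to $d_z$. So $d_z=0$ unless $z$ is conjugate to a point in the span of $\sigma$. Also $d_\sigma$ is a positive combination of conjugates of functions $e_{\sigma'}$ with $\sigma'$ associated to $\sigma$. Each of these conjugates equals $e_\sigma$, so $d_\sigma=c\,e_\sigma$ with $c>0$.

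Subtracting the family of $d/c$ therefore kills $e$ on the conjugates of the facets associated to $\sigma$. It does not change $e$ on the other facets of dimension at least $\dim\sigma$. By induction, $e$ comes from $\cI_{\mathrm{cusp}}+\Ine$.

Cuspidal functions at vertices are killed by $\Ine$, and they separate the elements of $\cI_{\mathrm{cusp}}$. This gives the directness and the criterion. The last assertion follows from Weyl's integration formula, since $\hat\varphi$ is a cusp form supported in $\fm_0$.
\qed

\medskip
Put $\Ibar=\cI/\Ine$. Define the \emph{dilation} $S$ of distributions by
$$(Sd)(f)=q^{-|R_M|/2}\,d\big(f(\varpi\,\cdot)\big).$$
Then $S\mu_V=\mu_{\varpi V}$ for regular $V$, and
\begin{equation}\label{dilation}
S\mu_\cO=q^{(\dim\cO-|R_M|)/2}\mu_{\varpi\cO}
\end{equation}
for nilpotent $\cO$. So $S$ acts invertibly on $\cI$ and on $\Ibar$. Define a bilinear form on $\Ibar$ by
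$$B(d,d_\varphi)=d(\hat\varphi)/\vol(M_{x,0}).$$

\begin{lemma}\label{form}
The form $B$ is symmetric and nondegenerate, and $S$ is self-adjoint. If $Y\in\fm_{0+}$ is elliptic regular with centralizer $T_Y$, then
\begin{equation}\label{evaluation}
|D_M(Y)|^{1/2}\,\hat d(Y)=\vol(T_Y)\,B(d,\mu_Y)\qquad(d\in\cI).
\end{equation}
\end{lemma}

\proof
Let $\varphi,\varphi'$ be cuspidal and nilpotently supported at $x,x'$. For $j=0,1$ we have
$$B(S^jd_{\varphi'},d_\varphi)=\frac{q^{-j|R_M|/2}}{\vol(M_{x,0})\vol(M_{x',0})}\int_M\iint\varphi'(V)\varphi(W)\,\psi(\varpi^j\pair{mV}W)\,dV\,dW\,dm.$$
This is symmetric in $\varphi$ and $\varphi'$. So $B$ is well defined and symmetric, and $S$ is self-adjoint.

Both sides of \eqref{evaluation} vanish on $\Ine$. For $d=d_\varphi$, both are equal to $|D_M(Y)|^{1/2}\sum_m\hat\varphi(m^{-1}Y)$.

Suppose that $B(d,\cdot)=0$. By \eqref{evaluation}, $\hat d$ vanishes at the elliptic elements of $\fm_1$. Hence $\widehat{Sd}$ vanishes at those of $\fm_0$. By Lemma \ref{structure}, $Sd\in\Ine$, and so $d\in\Ine$.
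\qed

\subsection{Dilation preserves uniform families}

By (d) and Lemma \ref{structure}, applying $u$ to every member of a family defines a projection $u$ on $\cI$ and on $\Ibar$. The space $\cU=u\Ibar$ has the basis
$$d_T=q^{\dim T/2}\,d_{Q_{\mathsf T}},\qquad T\in\cT(M).$$
By (a), the Fourier transform of $q^{\dim T/2}Q_{\mathsf T}$ is $\epsilon_MR_{\mathsf T}(1)$, which equals $\epsilon_MQ_{\mathsf T}$ on the nilpotent cone. Hence $u$ is self-adjoint for $B$. By (b), the basis $(d_T)$ is orthogonal, with
\begin{equation}\label{norm}
B(d_T,d_T)=\epsilon_M|W(M,T)|/\vol(T).
\end{equation}

Let $\cI_\delta$ be the span of the $\mu_\cO$ with $\dim\cO\le\delta$. By \S\ref{nilpotent}, it consists of the $d$ such that $d_z(N)=0$ whenever $\dim\cO(z,N)>\delta$. By (c) it is stable under $u$. Let $\Ibar_\delta$ be its image in $\Ibar$, and put $\cU_\delta=u\Ibar_\delta$.

Given $(z,N)$, let $\lambda$ be the cocharacter of the $\mathfrak{sl}_2$-triple of $\tilde N$. Let $z'$ be the translate of $z$ by $\lambda/2$, in the direction for which $\tilde N\in\fm_{z',1}$. Let $N'\in\mathsf m_{z'}$ be the image of $\varpi^{-1}\tilde N$. Rescaling the triple shows that $\cO(z',N')=\varpi^{-1}\cO(z,N)$. By \eqref{volume} and \eqref{dilation}, if $d\in\cI_\delta$ and $\dim\cO(z,N)=\delta$, then
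\begin{equation}\label{diagonal}
(Sd)_z(N)=q^{(\delta-|R_M|+\dim\mathsf M_{z'}N'-\dim\mathsf M_zN)/2}\ d_{z'}(N').
\end{equation}
This describes $S$ on $\cI_\delta/\cI_{\delta-2}$.

\begin{lemma}\label{commute}
The operators $S$ and $u$ commute on $\cI_\delta/\cI_{\delta-2}$.
\end{lemma}

\proof
The centralizer $\mathsf C$ of $\lambda$ is the same in $\mathsf M_z$ and in $\mathsf M_{z'}$. Multiplication by $\varpi^{-1}$ identifies the weight $2$ spaces of $\lambda$ in $\mathsf m_z$ and $\mathsf m_{z'}$. Call this $\mathsf C$-module $\mathsf n$.

Both $A(N)$ and $A(N')$ equal $\pi_0Z_{\mathsf C}(N)$. So the rational orbits in the geometric orbit of $N$, and those in the geometric orbit of $N'$, correspond to the rational orbits in the open $\mathsf C$-orbit of $\mathsf n$. Formula \eqref{diagonal} holds at all rational points of this open orbit, with the same $z'$ and the same constant. By (c), it remains to show that the same irreducible representations of $A(N)$ occur in the cohomology of the two Springer fibers.

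Let $v$ be a generic cocharacter of a maximal torus of $\mathsf C$. It defines a Borel subgroup $\mathsf B_v\subset\mathsf C$ and a subspace $\mathsf n_v\subset\mathsf n$, the sum of the positive weight spaces. Put
$$\mathcal P_v=\{c\mathsf B_v\in\mathsf C/\mathsf B_v: c^{-1}N\in\mathsf n_v\}.$$
The torus $\lambda(\mathbb G_m)$ acts on each of the two Springer fibers and commutes with $Z_{\mathsf C}(N)$. In each case the fixed locus is a disjoint union of varieties $\mathcal P_v$, and every $\mathcal P_v$ appears at least once. A fiber and its fixed locus have the same Euler characteristic as virtual representations of $A(N)$.

The Springer fibers and the $\mathcal P_v$ have no odd cohomology. This is proved in \cite{DLP} in characteristic zero, and therefore holds for large $p$. So a representation occurs for either fiber if and only if it occurs in some $H^*(\mathcal P_v)$.
\qed

\begin{theorem}\label{uniform}
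The operators $S$ and $u$ commute on $\Ibar$. The restriction of $S$ to $\cU$ is the unique operator that is self-adjoint for \eqref{norm}, preserves the filtration $(\cU_\delta)$, and acts on its graded pieces by \eqref{diagonal}.
\end{theorem}

\proof
Let $\mathcal V_\delta\subset\Ibar$ be the span of the $\mu_\cO$ with $\dim\cO=\delta$. By \eqref{dilation}, $S$ is diagonalizable on $\mathcal V_\delta$, with eigenvalues of absolute value $q^{(\delta-|R_M|)/2}$. By Lemma \ref{form}, $\Ibar$ is therefore the orthogonal direct sum of the $\mathcal V_\delta$, and
$$\mathcal V_\delta=\Ibar_\delta\cap(\Ibar_{\delta-2})^\perp.$$
The projection $u$ is self-adjoint and preserves the filtration, so it preserves $\mathcal V_\delta$. It commutes with $S$ on $\mathcal V_\delta\cong\Ibar_\delta/\Ibar_{\delta-2}$ by Lemma \ref{commute}.

A self-adjoint operator that preserves $(\cU_\delta)$ preserves each $u\mathcal V_\delta=\cU_\delta\cap(\cU_{\delta-2})^\perp$. This gives uniqueness.
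\qed

\begin{definition}
The matrix $\nabla_M$ is defined by the identity
$$Sd_T=\sum_{T'\in\cT(M)}\nabla_M(T,T')\,d_{T'}\qquad\text{in }\Ibar.$$
\end{definition}

\begin{remark}\label{compute}
The matrix $\nabla_M$ is found by finite linear algebra over $\mathbb Q$. One writes down the families of Green functions that vanish wherever $\dim\cO(z,N)>\delta$, projects them to their cuspidal parts at the vertices, orthogonalizes, and applies \eqref{diagonal}. This is modeled on the algorithm of Lusztig and Shoji \cite[\S24]{Lus}. The notation follows \cite{KT}, where dilation for $GL(n)$ acts through the operator $\nabla$ on symmetric functions.

The element $\mu_0\in\cU$ is a nonzero eigenvector. Hence $\nabla_M=q^{-|R_M|/2}$ whenever $\cT(M)$ has one element. For $SL(2)$ there are two classes of tori, \eqref{diagonal} exchanges the two vertices, and
$$\nabla_{SL(2)}=\frac1{2q}\begin{pmatrix}1-q&1+q\\1+q&1-q\end{pmatrix}.$$
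\end{remark}

\section{Descent for Fourier transforms of orbital integrals}\label{descent}

\subsection{Truncated orbital integrals}

Let $\xi$ lie in the Lie algebra of an unramified elliptic torus, and let $M=Z_G(\xi)$. Suppose that $\val\alpha(\xi)\le r$ for all roots $\alpha\notin R_M$. For an invariant distribution $d$ supported in $\fm_{r+}$, put
$$(\iota_\xi d)(f)=|\det(\ad\xi|_{\fm^\perp})|^{1/2}\int_{G/M}d\big(V\mapsto f(g(\xi+V))\big)\,dg.$$
The integrand has compact support, by Harish-Chandra's compactness lemma. The operation $\iota_\xi$ is transitive, and it satisfies $\iota_\xi\mu_V=\mu_{\xi+V}$ and $S\iota_\xi=\iota_{\varpi\xi}S$.

Let $T$ be unramified elliptic, $x=x_T$ and $X\in\ft$. Let $M\supset T$ have as roots those with $\val\alpha(X)\ge0$. Write $X=\xi+X_0$ with $\xi\in\fz(\fm)$ and $X_0\in\ft_0$. Let $\delta_{X_0}$ and $\psi_{X_0}$ be the delta function and the character of $\mathsf t$ defined by $X_0$. Put
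$$d_{T,X_0}=q^{\dim T/2}\,d_{R_{\mathsf T}(\delta_{X_0})},\qquad \nu^G_{T,X}=\iota_\xi\,d_{T,X_0}.$$
By (a), for elliptic regular $Y$ we have the finite sum
\begin{equation}\label{frobenius}
\hat\nu^G_{T,X}(Y)=\sum_{g\in G/G_{x,0}}\rho^G_{T,X}(g^{-1}Y),
\end{equation}
where
\begin{equation}\label{rho}
\rho^G_{T,X}(Y)=\epsilon_M\frac{|\det(\ad\xi|_{\fm^\perp})|^{1/2}}{\vol(M_{x,0})}\int_{G_{x,0}}\psi(\pair\xi{kY})\,R^{\mathsf M_x}_{\mathsf T}(\psi_{X_0})\big((kY)_\fm\big)\,dk.
\end{equation}
This depends only on $X$ modulo $\ft_1$. For $k\in\mathbb Z$, define
$$E^G_0(T,X;Y)=|D_G(Y)|^{1/2}\hat\nu^G_{T,X}(Y),\qquad E^G_k(T,X;Y)=E_0^G(T,\varpi^kX;\varpi^{-k}Y).$$

\begin{lemma}\label{transitive}
Suppose that each root satisfies $\alpha(X)=0$ or $\val\alpha(X)\le0$, and let $M'=Z_G(X)$. Then $\nu^G_{T,X}=\iota_Xd_T$, where $d_T$ is formed in $M'$.
\end{lemma}

\proof
By transitivity we may assume that $G=M$, so that $X=X_0$ is good of depth $0$. By \eqref{DL}, $R_{\mathsf T}(\delta_{X})$ is supported on the conjugates of the elements $X+N$ with $N\in\mathsf m'_x$ nilpotent, and its value there is $Q^{\mathsf M'_x}_{\mathsf T}(N)$. By Lemma \ref{good}(3), averaging the measure $Q_{\mathsf T}(V)\,dV$ on $X+\fm'$ over $M_{x,0+}$ spreads it uniformly along the cosets of $(\fm')^\perp_{x,0+}$. The constants agree because $\vol(M'_{x,0}M_{x,0+})=\vol(M'_{x,0})\vol((\fm')^\perp_{x,0+})$.
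\qed

\subsection{Passing to a centralizer}

We extend \eqref{DL} to the functions $\rho$. The calculation is a stationary phase argument of the kind used in \cite{AS,Spi}. Put
$$\eta_G(X)=\epsilon_G\prod_{\alpha\in R_G/\Gamma}(-1)^{\max(0,-\val\alpha(X))}.$$

\begin{lemma}\label{phase}
The function $\rho^G_{T,X}$ is supported in $\fg_{x,0}$. Let $y$ be good of depth $0$ with centralizer $H$, and suppose that $x\in\cB(H)$. Then for $Y\in y+(\fh_{x,0}\cap\fh_{0+})$,
$$\eta_G(X)\,\rho^G_{T,X}(Y)=\sum_{\substack{k\in H_{x,0}\backslash G_{x,0}\\ y\in k\ft}}\eta_H(kX)\,\rho^H_{kT,kX}(Y).$$
\end{lemma}

\proof
We use induction on $r\ge0$, where $X\in\ft_{-r}$. For $r=0$ the lemma is \eqref{DL} together with the lifting of tori. Let $r>0$, and let $\xi_1\in X+\ft_{1-r}$ be good of depth $-r$. Put
$$L=Z_G(\xi_1),\quad\zeta=\varpi^r\xi_1,\quad K=L_{x,0}G_{x,r/2},\quad\Lambda=\fl_{x,0}+\fg_{x,r/2},$$
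and let $\mathsf V=\fl^\perp_{x,r/2}/\fl^\perp_{x,(r/2)+}$. By Lemma \ref{good}, $K$ is the stabilizer in $G_{x,0}$ of $\zeta+\fg_{x,r/2}$.

\emph{Step 1: $\rho^G$ is induced from $K$.} Let
$$f(Y)=\rho^L_{T,X}(Y_\fl)=\psi(\pair{\xi_1}Y)\,\rho^L_{T,X-\xi_1}(Y_\fl).$$
This function is $L_{x,0}$-invariant. The function $\rho^L_{T,X-\xi_1}$ is supported in $\fl_{x,0}$ and is invariant under translation by $\fl_{x,r}$. Duality of lattices gives $q^{r\dim\fl^\perp/2}\vol(\fl^\perp_{x,r/2})=|\mathsf V|^{1/2}$. So \eqref{rho} becomes
$$\rho^G_{T,X}(Y)=\sum_{k\in G_{x,0}/K}\sigma(k^{-1}Y),$$
where $\sigma(Y)$ is $|\mathsf V|^{1/2}$ times the average of $f$ over $G_{x,r/2}Y$.

Suppose that $f(Y)\ne0$ and that the $\fl^\perp$-component $Y^\perp$ has depth $t<r/2$ at $x$. This depth is constant on $G_{x,r/2}Y$. For $U\in\fl^\perp_{x,r-t}$ we have
$$f(\exp(U)Y)=f(Y)\,\psi(\pair{\xi_1}{[U,Y^\perp]}),$$
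and the last factor is a nontrivial character of $U$. Hence $\sigma$ is supported in $\Lambda$. This proves the assertion about supports.

For $Y\in\Lambda$, expanding $\exp(U)Y$ to second order in $U\in\fl^\perp_{x,r/2}$ gives
\begin{equation}\label{sigma}
\sigma(Y)=\rho^L_{T,X}(Y_\fl)\,\tau^G(Y),\qquad\tau^G(Y)=|\mathsf V|^{-1/2}\sum_{U\in\mathsf V}\psi\big(\pair{\xi_1}{[U,Y]+\tfrac12[U,[U,Y]]}\big).
\end{equation}

\emph{Step 2: the cosets that contribute.} Let $Y$ be as in the lemma, and suppose that $Y\in\Lambda$. Then $[\zeta,Y]\in\fg_{x,r/2}$. By Lemma \ref{good}(3), $\zeta\in\fh+\fg_{x,r/2}$. So $[\zeta,y]\in\fg_{x,r/2}$, and hence $y\in\Lambda$.

Suppose that the $\fl^\perp$-component $y^\perp$ has depth $t\ge r/2$. On $\fg_{x,t}/\fg_{x,t+}$, the operators $\ad y$ and $\ad\zeta$ are semisimple and commute. The class of $[\zeta,y^\perp]=[\zeta,y]\in\fh^\perp$ lies in the image of $\ad y$, so the class of $y^\perp$ does too. Conjugation by an element of $G_{x,t}$ therefore increases $t$. In the limit, $y$ is conjugated into $\fl$ by an element of $G_{x,r/2}$.

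Next suppose that $y\in\fl\cap\exp(U)\fl$ with $U\in\fg_{x,t}$ and $t\ge r/2$. Then the component of $U$ in $\fl^\perp\cap\fh^\perp$ vanishes modulo $\fg_{x,t+}$. Iterating, we get $\exp U\in H_{x,t}L_{x,t}$.

Apply these two statements to the conjugates of $y$. Every $H_{x,0}$-orbit of cosets $kK$ with $k^{-1}Y\in\Lambda$ then comes from a unique double coset in
$$H_{x,0}\backslash\{k\in G_{x,0}:y\in k\fl\}/L_{x,0}.$$
We treat one double coset, and by conjugation we may take $k=1$. The description of $K$ as a stabilizer shows that $K^H=K\cap H_{x,0}$ is the analogue of $K$ for $H$. The contribution of the double coset is $\sum_{h\in H_{x,0}/K^H}\sigma(h^{-1}Y)$.

\emph{Step 3: the Gauss sum.} Let $y\in\fl$ and $Y\in\Lambda$. The induction hypothesis for $L$ gives
$$\rho^L_{T,X}(Y_\fl)=\sum_l\eta_L(X)\,\eta_{L\cap H}(lX)\,\rho^{L\cap H}_{lT,lX}(Y_\fl),$$
where $l\in(L\cap H)_{x,0}\backslash L_{x,0}$ satisfies $y\in l\ft$. Split $\mathsf V$ into its parts in $\fh$ and in $\fh^\perp$. This gives $\tau^G=\tau^H\tau'$. Here $\tau'$ is the normalized Gauss sum of the quadratic form $\frac12\pair{[\xi_1,U]}{[U,Y_\fl]}$ on the part $\mathsf V'$ in $\fh^\perp$. This form is nondegenerate. Its discriminant does not change when $Y_\fl$ is replaced by $y$, since $\ad Y_\fl$ and $\ad y$ have the same determinant on $\mathsf V'$.

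To compute $\tau'$, take $Y=y$ and decompose $\mathsf V'$ under one of the tori $lT$. Only roots outside $R_L\cup R_H$ occur. An asymmetric $\Gamma$-orbit and its negative give a hyperbolic space, which contributes $1$. A symmetric orbit that occurs in $\mathsf V'$ gives the trace of a multiple of the norm form of a quadratic extension of finite fields, which contributes $-1$.

The filtration of a symmetric root space jumps on $\mathbb Z$ if the root is a root of $\mathsf G_x$, and on $\frac12+\mathbb Z$ otherwise. So the orbit contributes $(-1)^{r+1}$ in the first case and $(-1)^r$ in the second. Since $l\mathsf T$ is anisotropic, $(-1)$ to the power of the number of $\Gamma$-orbits of roots of $\mathsf G_x$ is $\epsilon_G$. The same holds for $L$, $H$ and $L\cap H$. Therefore
$$\tau'=\eta_G(lX)\,\eta_L(lX)\,\eta_H(lX)\,\eta_{L\cap H}(lX).$$

By \eqref{sigma}, $\eta_G(X)\sigma(Y)=\sum_l\eta_H(lX)\sigma^H_{lT,lX}(Y)$, where $\sigma^H$ is the analogue of $\sigma$ for $H$. Sum over $H_{x,0}/K^H$ using Step 1 for $H$, and then sum over the double cosets. This gives the lemma.
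\qed

\begin{proposition}\label{first}
Let $y$ be good of depth $k$ with centralizer $H$. Let $Z\in\fh_{k+}$, with $y+Z$ elliptic regular. Then
$$E^G_k(T,X;y+Z)=\epsilon_G\epsilon_H\sum_{\substack{g\in H\backslash G\\ gT\subset H}}(-1)^{n}\,\psi(\pair{gX}y)\,E^H_k(gT,gX;Z),$$
where $n$ is the sum of $\max(0,-k-\val\alpha(gX))$ over $\alpha\in(R_G\setminus R_H)/\Gamma$.
\end{proposition}

\proof
We may take $k=0$. By Lemma \ref{good}(1), only terms with $gx\in\cB(H)$ contribute to \eqref{frobenius}. Apply Lemma \ref{phase} to each of them, and collect the resulting terms into $H$-orbits using \eqref{frobenius} for $H$. Finally, $|D_G(y+Z)|=|D_H(Z)|$. By \eqref{rho}, translation by the central element $y$ multiplies $\rho^H_{gT,gX}$ by $\psi(\pair{gX}y)$.
\qed

\subsection{Passing to the next depth}

The next lemma adapts an argument of Kim and Murnaghan \cite{KM}.

\begin{lemma}\label{vanishing}
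Let $M=Z_G(\xi)$, with $\val\alpha(\xi)\le0$ for $\alpha\notin R_M$. If $d$ is supported in $\fm_{0+}$ and kills $\cD(M)$, then $\iota_\xi d$ kills $\cD(G)$.
\end{lemma}

\proof
We use induction on $r\ge0$, where $\xi\in\ft_{-r}$. Let $\xi_1\in\xi+\ft_{1-r}$ be good of depth $-r$, with $\xi_1=\xi$ if $r=0$. Let $L=Z_G(\xi_1)$. The distribution $d_1=\iota_{\xi-\xi_1}d$ on $\fl$ is supported in $\fl_{(-r)+}$. It kills $\cD(L)$, by hypothesis if $r=0$ and by induction otherwise.

The distribution $\iota_\xi d=\iota_{\xi_1}d_1$ is supported in $\fg_{-r}$. By Theorem \ref{homogeneity}(1), it suffices to test it on $f\in C(\fg_{z,-r}/\fg_{z,0+})$. Suppose that the function $V\mapsto f(g(\xi_1+V))$ on $\fl$ is nonzero somewhere on $\fl_{(-r)+}$. Then $g^{-1}z\in\cB(L)$ by Lemma \ref{good}(1). So this function lies in $\cD(L)$, and $d_1$ kills it.
\qed

\begin{proposition}\label{second}
Let $M\supset T$ have as roots those with $\val\alpha(X)\ge-k$, and let $\xi\in\fz(\fm)\cap(X+\ft_{-k})$. For every elliptic regular $Y\in\fg_{k+1}$,
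$$E^G_k(T,X;Y)=\sum_{T'\in\cT(M)}\nabla_M(T,T')\,E^G_{k+1}(T',\xi;Y).$$
\end{proposition}

\proof
We may take $k=-1$. The left side is then $|D_G|^{1/2}$ times the Fourier transform of $\iota_\xi Sd_{T,X_0}$, where $X_0=\varpi^{-1}(X-\xi)$. The functions $R_{\mathsf T}(\psi_{X_0})$ and $R_{\mathsf T}(1)$ agree on the nilpotent cone. So $\hat d_{T,X_0}=\hat d_T$ on $\fm_1$, which means that $Sd_{T,X_0}=Sd_T$ in $\cI(M)$.

By the definition of $\nabla_M$, there are constants $c_i$ and non-elliptic regular elements $V_i\in\fm_{0+}$ such that
$$Sd_{T,X_0}-\sum_{T'}\nabla_M(T,T')\,d_{T'}-\sum_ic_i\mu_{V_i}$$
kills $\cD(M)$. By Lemma \ref{vanishing}, the Fourier transform of its image under $\iota_\xi$ vanishes on $\fg_0$. Now $\iota_\xi d_{T'}=\nu^G_{T',\xi}$ by Lemma \ref{transitive}, and $\hat\mu_{\xi+V_i}$ vanishes at elliptic elements.
\qed

\section{Character formulas}\label{formulas}

\subsection{Supercuspidal representations}

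Let $T,T'$ be unramified elliptic, let $X\in\ft$, and let $Y\in\ft'_a$ be regular. Let $H^k\supset T'$ have as roots those with $\val\alpha(Y)\ge k$. Choose $b\ge a$ with $H^{b+1}=T'$. Write $Y=Y_a+\dots+Y_b$ with $Y_k\in\ft'_k$ central in $\fh^{k+1}$. Then $Y_k$ is good of depth $k$ in $H^k$, with centralizer $H^{k+1}$. Define chains as in Definition \ref{chain}, with $k$ now running from $a$ to $b$.

\begin{theorem}\label{lie}
We have
$$E^G_a(T,X;Y)=\epsilon_G\sum_{\mathrm{chains}}\ \prod_{k=a}^b(-1)^{n_k}\,\psi(\pair{g_kX^k}{Y_k})\,\nabla_{M^k}(g_kT^k,T^{k+1}).$$
If $\val\alpha(X)\le-a$ for all roots $\alpha$, then $\widehat O^G_X=E^G_a(T,X;\cdot)$ at all elliptic regular elements of $\fg_a$. In particular, for $a\ll0$ the sum above computes $\widehat O^G_X(Y)$ for any regular $X\in\ft$ and $Y\in\ft'$.
\end{theorem}

\proof
For $k=a,\dots,b$ in turn, apply Proposition \ref{first} in $H^k$ with $y=Y_k$, and then Proposition \ref{second} in $H^{k+1}$. The process ends with $E^{T'}_{b+1}(T',X^{b+1};0)=1$. The signs $\epsilon_{H^k}\epsilon_{H^{k+1}}$ multiply to $\epsilon_G$.

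For the second assertion, fix an elliptic regular $V\in\fg_a$. For $j\le a$, Lemma \ref{transitive} with $M'=T$ shows that $E^G_j(T,X;V)$ is the average of $\widehat O^G_{X'}(V)$ over $X'\in X+\ft_{1-j}$. This equals $\widehat O^G_X(V)$ for $j\ll0$, by local constancy in $X'$ \cite{HC}. Proposition \ref{second} with $M=T$ gives $E^G_j(T,X;V)=E^G_{j+1}(T,X;V)$ for $j<a$.
\qed

\medskip
Let $\gamma=\gamma_0\exp Y$ and $J=H^1$ be as in the introduction. Theorem \ref{lie} for the group $J$, with $a=0$ and $Y_0=0$, turns \eqref{Xi} into
\begin{equation}\label{XiE}
\Xi_{T,\theta}(\gamma)=\epsilon_J\sum_{\substack{g\in J\backslash G\\ gT\subset J}}(-1)^{n_0}\,\theta(g^{-1}\gamma_0)\,E^J_0(gT,gX;Y).
\end{equation}
By Proposition \ref{second}, the right side depends only on $X$ modulo $\ft_0$. So $\Xi_{T,\theta}$ is independent of all choices.

\medskip\noindent\emph{Proof of Theorem \ref{main}.}
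Choose $X$ as in \S\ref{review}. Then $E^J_0(gT,gX;Y)=\widehat O^J_{gX}(Y)$ by Theorem \ref{lie}. Now compare \eqref{XiE} with \eqref{fks}.
\qed

\subsection{Arbitrary irreducible representations}

Write $\fm^{\mathrm{ue}}_k$ for the set of regular elements of $\fm_k$ whose centralizer is an unramified elliptic torus.

\begin{lemma}\label{germ}
For $d\in\cI(M)$ and $Y\in\fm_1^{\mathrm{ue}}$,
$$|D_M(Y)|^{1/2}\,\hat d(Y)=\sum_{T\in\cT(M)}\frac{B(d,d_T)}{B(d_T,d_T)}\,E^M_0(T,0;Y).$$
\end{lemma}

\proof
By Theorem \ref{lie}, $\widehat O^M_Y=E^M_j(T_Y,Y;\cdot)$ at the elliptic elements of $\fm_0$, for $j\ll0$. Apply Proposition \ref{second} for $k=j,\dots,-1$. Since $Y\in\fm_1$, we may take $\xi=0$ at the last step. So at these elements $\hat\mu_Y$ is a combination of the $\hat d_T$. By Lemma \ref{structure}, the class of $\mu_Y$ lies in $\cU$. By \eqref{evaluation}, we may therefore replace $d$ by its orthogonal projection to $\cU$.
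\qed

\medskip\noindent\emph{Proof of Theorem \ref{all}.}
Let $\cE_k(H)$ be the span of the functions $E^H_k(T,X;\cdot)$ on $\fh^{\mathrm{ue}}_k$. This set is a finite disjoint union of pieces $H(y+(\fh')^{\mathrm{ue}}_{k+1})$, where $y$ is good of depth $k$ and $H'=Z_H(y)$. We claim that an invariant function $\Phi$ lies in $\cE_k(H)$ as soon as $\Phi(y+\cdot)\in\cE_{k+1}(H')$ for each piece.

The matrices $\nabla$ are invertible. So by Proposition \ref{second}, $\cE_{k+1}(H')$ is spanned by the restrictions of the functions $E^{H'}_k(T,X;\cdot)$. These restrictions depend only on $X$ modulo $\ft_{-k}$. Consider the average
$$\frac1{|\mathsf t|}\sum_{V\in\ft_{-k}/\ft_{1-k}}\psi(-\pair{X+V}y)\,E^H_k(T,X+V;\cdot).$$
By Proposition \ref{first} and Lemma \ref{good}(2), it vanishes on the other pieces. At $y+Z$ it equals $E^{H'}_k(T,X;Z)$ up to a fixed sign. This proves the claim.

Put $\Phi_\pi=|D_G|^{1/2}\Theta_\pi$. Apply the same argument to \eqref{XiE}, averaging over the characters of $T/T_{0+}$. On the piece of $\gamma_0$ this produces the sum of the conjugates of $E^J_0(T,X;\cdot)$ under $Z_G(\gamma_0)/J$, a group under which $\Phi_\pi(\gamma_0\exp\cdot)$ is invariant. So $\Phi_\pi$ is a finite combination of the $\Xi_{T,\theta}$ as soon as $\Phi_\pi(\gamma_0\exp\cdot)\in\cE_1(J)$ for every $\gamma_0$.

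Suppose that this fails for some $\gamma_0$. By the claim we can choose good elements $y_1,y_2,\dots$, with centralizers $J=H^1\supset H^2\supset\cdots$, such that
$$\Phi_\pi\big(\gamma_0\exp(y_1+\dots+y_{k-1}+\cdot)\big)\notin\cE_k(H^k)\qquad\text{for all }k.$$
The groups $H^k$ stabilize to the connected centralizer $H$ of $\gamma_*=\gamma_0\exp(\sum_ky_k)$. The space $\cE_k(H)$ is stable under translation by $\fz(\fh)_k$. Hence $\Phi_\pi(\gamma_*\exp\cdot)\notin\cE_k(H)$ for all large $k$.

On the other hand, Harish-Chandra's local character expansion at $\gamma_*$ \cite{HC} shows that for large $k$ this function equals $|D_H|^{1/2}\hat d$ on $\fh_k$, with $d\in\cI(H)$. By Lemma \ref{germ} and Proposition \ref{second}, it lies in $\cE_k(H)$. This contradiction proves the first assertion.

Now let $\pi$ have depth zero. By \cite{AK}, the local character expansion $\Theta_\pi(\gamma_0\exp Y)=\hat d(Y)$ is valid on all of $\fj_{0+}$. Let $T\in\cT(J)$ and $x=x_T$, and let $\chi$ be the character of $\mathsf G_x$ on $\pi^{G_{x,0+}}$. Conjugation by $G_{x,0+}$ spreads $\gamma_0\exp(N)J_{x,0+}$ uniformly over $\gamma_0\exp(N)G_{x,0+}$. So the average of $\hat d$ over a nilpotent coset $N\in\mathsf j_x$ is $\chi(\gamma_0\exp N)$. Therefore
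$$\vol(T)\,B(d,d_T)=\frac{|\mathsf T|}{|\mathsf J_x|}\sum_NQ^{\mathsf J_x}_{\mathsf T}(N)\,\chi(\gamma_0\exp N)=\sum_\theta\langle\chi,R_{\mathsf T}(\theta)\rangle\,\theta(\gamma_0).$$
The second equality is the character formula for Lusztig restriction \cite[Chapter 12]{DM}, together with the agreement of the Green functions of the group and of the Lie algebra \cite{Kaz}. By Lemma \ref{germ} and \eqref{norm},
$$\Phi_\pi(\gamma_0\exp Y)=\epsilon_J\sum_{T\in\cT(J)}\frac1{|W(J,T)|}\sum_\theta\langle\chi,R_{\mathsf T}(\theta)\rangle\,\theta(\gamma_0)\,E^J_0(T,0;Y).$$
When \eqref{XiE} is summed over $\cT(G)$, each class $T\in\cT(J)$ appears $|W(G,T)|/|W(J,T)|$ times. This gives the stated formula.
\qed

\subsection{The group $PGSp(4,F)$}

We return to the group of \cite{AL}. Here $\cT(G)$ has three elements. Two of them, $T_1$ and $T_1'$, split over the unramified quadratic extension. They belong to the hyperspecial and the non-special vertex respectively, and have $|\mathsf T|=c:=(q+1)^2$ and $|W(G,T)|=8$. The third is the Coxeter torus $T_2$, with $|\mathsf T|=a:=q^2+1$ and $|W(G,T)|=4$.

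For $d\in\Ibar$, let $v(d)\in\mathbb C^3$ list the values of $\hat d$ at regular good elements of depth $0$ in $\ft_1,\ft_1',\ft_2$. (Here the subscripts label the tori.) By (a), $v$ kills $\ker u$. By Proposition \ref{first}, $v(d_T)$ is $|W(G,T)|$ times the basis vector of $T$. We read off the eigenvectors of $S$ on $\cU$ from the nilpotent orbits.

The zero orbit gives $(1,1,1)$, with eigenvalue $q^{-4}$.

There is one minimal orbit, with eigenvalue $q^{-2}$. Its Fourier transform is a multiple of $|\det Y|^{-1/2}$ times the sum of the Weil indices of the forms $w\mapsto t\,\omega(Yw,w)$. Here $\omega$ is the symplectic form and $t$ runs over $F^*/F^{*2}$. These forms are split for $T_1$, anisotropic for $T_1'$, and of non-square discriminant for $T_2$. So the eigenvector is $(1,-1,0)$.

The regular orbit lies in $\Ine$. The subregular orbits are even, so they satisfy $\varpi\cO=\cO$ in the adjoint group. Hence the third eigenvalue is $q^{-1}$. By orthogonality for \eqref{norm}, its eigenvector is $(c,c,-a)$.

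This determines $\nabla_G$. Theorem \ref{main} then gives, for example, the following values at elements that the formula of \cite{AL} does not reach.

\begin{corollary}
Let $\theta$ be a regular character of $T$ of depth zero. Let $Y\in\ft'$ be regular and good of depth $0$, let $b\ge1$, and put $P=q^2+q+1$. Then
$$\Theta_{\pi(T,\theta)}(\exp\varpi^bY)=q^{4b}\,|W(G,T')|\,\nabla_G^b(T,T')$$
is given by the following table.
$$\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc}
 &T'=T_1&T'=T_1'&T'=T_2\\ \hline
T=T_1&\dfrac{2(a+cq^{3b})}P+4q^{2b}&\dfrac{2(a+cq^{3b})}P-4q^{2b}&\dfrac{2a(1-q^{3b})}P\\
T=T_1'&\dfrac{2(a+cq^{3b})}P-4q^{2b}&\dfrac{2(a+cq^{3b})}P+4q^{2b}&\dfrac{2a(1-q^{3b})}P\\
T=T_2&\dfrac{2c(1-q^{3b})}P&\dfrac{2c(1-q^{3b})}P&\dfrac{2(c+aq^{3b})}P
\end{array}$$
\end{corollary}

\end{document}
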